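\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\bfk}{\mathfrak{b}}
\newcommand{\dfk}{\mathfrak{d}}
\newcommand{\baire}{{}^{\omega}\omega}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\wdia}{w\lozenge}
\newcommand{\dlim}{\lim\nolimits}

\begin{document}

\title{Nonvanishing derived limits from random reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

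\begin{abstract}
Casarosa proved that, for $1\le k\le n<\omega$, the derived limit $\dlim^n\A$ of the Marde\v{s}i\'c--Prasolov system can be nonzero while $\bfk=\aleph_k$ and $\dfk=\aleph_n$. His proof and its later refinements rest on weak diamonds. We give a short proof that uses no guessing principle and no cardinal arithmetic: adding $\aleph_n$ random reals to any model of $\dfk=\aleph_n$ forces $\dlim^n\A\neq0$, and it changes neither $\bfk$ nor $\dfk$.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the derived limits of the inverse system $\A$, which is indexed by $\baire$ and consists of the groups $A_f=\bigoplus_{i<\omega}\Z^{f(i)}$ and the projections between them. Marde\v{s}i\'c and Prasolov \cite{MP} showed that strong homology cannot be additive, even on closed subsets of Euclidean space, unless $\dlim^n\A=0$ for all $n\ge1$. These groups may all vanish \cite{BLH,BHLH}. The results in the opposite direction that are closest to ours are listed below, where $S^{i+1}_i$ is the set of ordinals below $\omega_{i+1}$ of cofinality $\omega_i$ and $\wdia$ is the weak diamond of \cite{DS}.

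\begin{enumerate}
\item Dow, Simon and Vaughan \cite{DSV} derived $\dlim^1\A\ne0$ from $\dfk=\aleph_1$.
\item Bergfalk \cite{Ber} derived $\dlim^2\A\ne0$ from $\bfk=\dfk=\aleph_2$ and $\lozenge(S^2_1)$.
\item Veli\v{c}kovi\'c and Vignati \cite{VV} derived $\dlim^n\A\ne0$ from $\bfk=\dfk=\aleph_n$ and the principles $\wdia(S^{i+1}_i)$ for $i<n$.
\item Casarosa \cite{Cas} replaced $\bfk=\aleph_n$ in (3) by the existence of an unbounded $\omega_n$-chain, and so obtained the first models with $\bfk<\dfk$.
\item Casarosa and Lambie-Hanson \cite{CLH} removed the chain, and Bannister \cite{Ban} removed $\wdia(S^1_0)$. It is also shown in \cite{CLH} that no weak diamond is needed if the coefficient group $\Z$ is replaced by $\bigoplus_{\omega_n}\Z$.
\item Casarosa \cite{CasClub} derived $\dlim^2\A\ne0$ from $\dfk=2^{\aleph_0}=\aleph_2$ and $\clubsuit(S^2_1)$.
\end{enumerate}

Our purpose is to give a simpler proof of the main result of \cite{Cas}.

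\begin{maintheorem}
Let $1\le k\le n<\omega$. If $\mathrm{ZFC}$ is consistent, then so is
\[
\mathrm{ZFC}\;+\;\bfk=\aleph_k\;+\;\dfk=\aleph_n\;+\;\dlim^n\A\ne0 .
\]
\end{maintheorem}

By \cite{MP}, this has the following consequence.

\begin{corollary}
Each of these pairs of values for $\bfk$ and $\dfk$ is compatible with the failure of additivity of strong homology on locally compact separable metric spaces.
\end{corollary}

The proofs available from \cite{Cas,CLH,Ban} begin with a nontriviality theorem in dimension one. To go up a dimension, they build a binary tree of coherent families, code the possible trivializations, and use a weak diamond to select a branch. A forcing construction then has to supply the weak diamonds. None of these steps occurs here. We add random reals, and use the fact that each real of the extension depends on only countably many of them. We prove by induction that there is a coherent family which cannot be made independent of a prescribed set of the random reals, even after adding a coboundary. The induction starts in dimension zero, where it amounts to the fact that a random real is new. In higher dimensions we build a single family, and a closure point shows that it works.

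Several ingredients come from earlier work. Extending a coherent family by a trivialization plus a family of one dimension less is the method of \cite{Ber,VV,Cas}. Ascending sequences come from \cite{CLH}, and coherence and triviality relative to a subset of $\omega\times\omega$ are used in \cite{Ban}. Our closure argument is modelled on the nonvanishing proofs for large direct sums of coefficients, such as \cite[Theorem A(1)]{CLH}, which go back to Mitchell \cite{Mit}. The new point is that random reals can take the place of the direct summands while the coefficient group remains $\Z$.

Section~\ref{sec:prelim} sets up coherent families, Section~\ref{sec:dep} contains the induction, and Section~\ref{sec:random} provides the model. We quote only the standard translation of $\dlim^n\A$ into coherent families and textbook facts on Hechler and random forcing. Everything else is proved.

\section{Preliminaries and notation}\label{sec:prelim}

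For $f\in\baire$ let $I_f=\{(i,j)\mid j<f(i)\}$. If $a$ is a finite set or tuple of functions, $I_a$ is the intersection of the sets $I_f$ for $f$ in $a$, with $I_\emptyset=\omega\times\omega$. We write $=^*$, $\le^*$ and $\subseteq^*$ for the usual relations modulo finite sets. The tuple $a$ with its $i$-th entry deleted is $a^i$.

\begin{definition}
Let $F\subseteq\baire$ and $m\ge0$. An \emph{$m$-family on $F$} is a map $\Phi\colon F^m\to\Z^{\omega\times\omega}$ that is alternating: it vanishes on tuples with a repeated entry, and changes sign when two entries are swapped. Its \emph{coboundary} is the $(m+1)$-family
\[
(\delta\Phi)(a)=\sum_{i\le m}(-1)^i\,\Phi(a^i).
\]
Thus a $0$-family is a single function. By convention the only $(-1)$-family is $0$, and $\delta0=0$.

For $X\subseteq\omega\times\omega$, write $\Phi\equiv_X\Theta$ if $\Phi(a)=^*\Theta(a)$ on $X\cap I_a$ for every $a\in F^m$. We call $\Phi$ \emph{coherent over $X$} if $\delta\Phi\equiv_X0$, and \emph{trivial over $X$} if $\Phi\equiv_X\delta\Psi$ for some $(m-1)$-family $\Psi$ on $F$. We omit $X$ when it is $\omega\times\omega$.
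\end{definition}

In the literature $\Phi(a)$ is defined only on $I_a$. This makes no difference to coherence or triviality, as one can extend by zero.

\begin{fact}[{\cite[Theorem 3.3]{Ber}; see also \cite[Section 2]{CLH}}]\label{fact:dictionary}
For $n\ge1$, we have $\dlim^n\A=0$ if and only if every coherent $n$-family on $\baire$ is trivial.
\end{fact}

We construct families one index at a time. Given $X$ and an enumeration $\langle g_\alpha\mid\alpha<\lambda\rangle$ of $F$ without repetitions, put
\[
F_\alpha=\{g_\beta\mid\beta<\alpha\},\qquad X_\alpha=X\cap I_{g_\alpha}.
\]
The $\alpha$-th \emph{slice} of an $m$-family $\Phi$ on $F$ is the $(m-1)$-family $\Phi[\alpha]$ on $F_\alpha$ given by $\Phi[\alpha](a)=\Phi(g_\alpha,a)$; for $m=0$ it is $0$.

Let $m\ge1$. A tuple without repetitions can be permuted so that its entry of largest index comes first. Hence we may define an $m$-family by choosing its slices arbitrarily, the slices below $\alpha$ determine $\Phi\res F_\alpha$, and
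\begin{equation}\label{eq:equiv}
\Phi\equiv_X\Theta\iff\Phi[\alpha]\equiv_{X_\alpha}\Theta[\alpha]\ \text{ for all }\alpha<\lambda.
\end{equation}
For every $m\ge0$, separating the first term in the definition of $\delta$ gives
\begin{equation}\label{eq:slice}
(\delta\Phi)[\alpha]=\Phi\res F_\alpha-\delta(\Phi[\alpha]).
\end{equation}
In particular,
\begin{equation}\label{eq:coherent}
\Phi\text{ is coherent over }X\iff\delta(\Phi[\alpha])\equiv_{X_\alpha}\Phi\res F_\alpha\ \text{ for all }\alpha<\lambda.
\end{equation}

The next lemma is a form of Goblot's theorem \cite{Gob}. We include the proof, following \cite[Proposition 2.7]{CLH}.

\begin{lemma}\label{lem:goblot}
If $m\ge1$ and $|F|<\aleph_m$, then every $m$-family $\Phi$ on $F$ that is coherent over $X$ is trivial over $X$.
\end{lemma}

\begin{proof}
We use induction on $m$, for all $F$ and $X$ at once. Enumerate $F$ in length $\lambda\le\omega_{m-1}$.

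For $m=1$, let $\Psi(x)=\Phi(g_i)(x)$ for the least $i$ with $x\in I_{g_i}$, and $\Psi(x)=0$ if there is no such $i$. On $X_j$, the function $\Psi$ differs from $\Phi(g_j)$ only at points of some $X_j\cap I_{g_i}$, $i<j$, at which $\Phi(g_i)$ differs from $\Phi(g_j)$. There are finitely many such points, so $\delta\Psi\equiv_X\Phi$.

For $m>1$, by \eqref{eq:equiv} and \eqref{eq:slice} it suffices to choose slices $\Psi[\alpha]$ recursively so that
\[
\delta(\Psi[\alpha])\equiv_{X_\alpha}\Psi\res F_\alpha-\Phi[\alpha].
\]
If this holds below $\alpha$, then $\delta(\Psi\res F_\alpha)\equiv_X\Phi\res F_\alpha$. By \eqref{eq:coherent}, the $(m-1)$-family $\Psi\res F_\alpha-\Phi[\alpha]$ is then coherent over $X_\alpha$. Since $|F_\alpha|<\aleph_{m-1}$, the induction hypothesis provides $\Psi[\alpha]$.
\end{proof}

\section{Unavoidable dependence}\label{sec:dep}

Fix $n\ge1$. We first choose the index set, using a version of the ascending sequences of \cite{CLH}.

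\begin{definition}
Let $W\subseteq\baire$ be well-ordered by a relation $\prec$ in type $\omega_n$. For $a,b\subseteq W$, write $a\prec b$ if every element of $a$ precedes every element of $b$. We call $W$ \emph{ascending} if the set
\[
Z(a,b)=I_b\setminus\bigcup_{f\in a}I_f
\]
is infinite for all finite $a\prec b$.
\end{definition}

\begin{lemma}\label{lem:ascending}
If $\dfk=\aleph_n$, then there is an ascending dominating set.
\end{lemma}

\begin{proof}
Let $\{d_\beta\mid\beta<\omega_n\}$ be dominating. We choose the elements $f_\beta\ge d_\beta$ of $W$ in order, making each $Z(a,b)$ meet infinitely many columns $\{i\}\times\omega$. This is automatic for $b=\emptyset$, and it ensures that the $f_\beta$ are distinct.

At stage $\beta$, fewer than $\dfk$ sets $Z=Z(a,b)$ can be formed from the earlier functions. For each such $Z$ and each $i<\omega$, pick a point $(c_Z(i),h_Z(i))\in Z$ with $c_Z(i)\ge i$. The functions $h_Z$ do not form a dominating family, so there is $f_\beta$ with $f_\beta\not\le^*h_Z$ for every $Z$. Enlarging it, we may assume that $f_\beta$ is nondecreasing and $f_\beta\ge d_\beta$. For infinitely many $i$ we have $h_Z(i)<f_\beta(i)\le f_\beta(c_Z(i))$. Hence $Z(a,b\cup\{f_\beta\})=Z\cap I_{f_\beta}$ meets infinitely many columns.
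\end{proof}

We now isolate what the random reals will give us. The reader may think of $\dep(u)$ below as the set of indices of the random reals needed to define $u$.

\begin{definition}
A \emph{dependence function} for $W$ assigns to each $u\in\Z^{\omega\times\omega}$ a countable set $\dep(u)\subseteq\omega_n$, so that:
\begin{itemize}
\item[(D1)] $\dep(0)=\emptyset$ and $\dep(u\pm v)\subseteq\dep(u)\cup\dep(v)$;
\item[(D2)] if $b\subseteq W$ is finite, $Y\subseteq I_b$ is infinite and $\xi<\omega_n$, then there is $u$ vanishing outside $Y$ such that $\xi\in\dep(v)$ whenever $v=^*u$ on $I_b$.
\end{itemize}
\end{definition}

For the rest of this section, fix an ascending set $W$ and a dependence function for it. For a family $\Phi$ on $F$, let $\dep(\Phi)$ be the union of the sets $\dep(\Phi(a))$. Note that $|\dep(\Phi)|\le|F|+\aleph_0$.

\begin{definition}
For $m\le n$, let $U(m)$ be the following statement. Suppose that $F\subseteq W$ has both cardinality and $\prec$-cofinality $\aleph_m$, that $b\subseteq W$ is finite with $F\prec b$, and that $S\subseteq\omega_n$ has cardinality $\aleph_m$. Put $X=I_b$. Then there is an $m$-family $\Phi$ on $F$, coherent over $X$, such that for every $m$-family $\Theta$ and every $(m-1)$-family $\Psi$ on $F$,
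\[
\Phi\equiv_X\Theta+\delta\Psi\quad\Longrightarrow\quad\dep(\Theta)\cap S\ne\emptyset .
\]
\end{definition}

\subsection{Base case}

\begin{lemma}\label{lem:base}
$U(0)$ holds.
\end{lemma}

\begin{proof}
Write $F=\{g_i\mid i<\omega\}$. As $W$ is ascending, we can pick distinct points $y_i\in X\setminus(I_{g_0}\cup\dots\cup I_{g_i})$. The set $Y=\{y_i\mid i<\omega\}$ has finite intersection with each $I_{g_i}$, so every function vanishing outside $Y$ is a $0$-family on $F$ that is coherent over $X$. Take the one given by (D2) for $b$, $Y$ and any $\xi\in S$. It is as required, because the only $(-1)$-family is $0$.
\end{proof}

\subsection{Induction step}

\begin{lemma}\label{lem:step}
If $1\le m\le n$, then $U(m-1)$ implies $U(m)$.
\end{lemma}

\begin{proof}
Let $F$, $b$, $S$ and $X$ be as in $U(m)$. List $S=\{\xi_\gamma\mid\gamma<\omega_m\}$ and $F=\{g_\alpha\mid\alpha<\omega_m\}$ without repetitions, in such a way that $F_\alpha\prec\{g_\alpha\}$ for all even $\alpha$. This is possible because $F$ has cofinality $\omega_m$, and the odd stages can be used to exhaust $F$.

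Let $E$ be the stationary set of all $\alpha<\omega_m$ of cofinality $\omega_{m-1}$. For $\alpha\in E$, the $g_\beta$ with even $\beta<\alpha$ form a $\prec$-increasing cofinal sequence in $F_\alpha$. So $F_\alpha$ has cardinality and cofinality $\aleph_{m-1}$. Moreover $F_\alpha\prec b\cup\{g_\alpha\}$ and $X_\alpha=I_{b\cup\{g_\alpha\}}$. Thus $U(m-1)$ applies to $F_\alpha$ and $b\cup\{g_\alpha\}$.

We choose the slices of $\Phi$ recursively so that $\delta(\Phi[\alpha])\equiv_{X_\alpha}\Phi\res F_\alpha$. By \eqref{eq:coherent}, this makes $\Phi$ and each $\Phi\res F_\alpha$ coherent over $X$. At stage $\alpha$, Lemma~\ref{lem:goblot} gives an $(m-1)$-family $T_\alpha$ on $F_\alpha$ with $\delta T_\alpha\equiv_X\Phi\res F_\alpha$. If $\alpha\notin E$, put $\Phi[\alpha]=T_\alpha$. If $\alpha\in E$, use $|\dep(T_\alpha)|<\aleph_m$ to choose a set
\[
S_\alpha\subseteq\{\xi_\gamma\mid\alpha\le\gamma<\omega_m\}\setminus\dep(T_\alpha)
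\]
of cardinality $\aleph_{m-1}$. Let $\Lambda_\alpha$ witness $U(m-1)$ for $F_\alpha$, $b\cup\{g_\alpha\}$ and $S_\alpha$, and put
\[
\Phi[\alpha]=T_\alpha+\Lambda_\alpha .
\]
This meets the requirement, since $\delta\Lambda_\alpha\equiv_{X_\alpha}0$.

Now suppose that $\Phi\equiv_X\Theta+\delta\Psi$ and $\dep(\Theta)\cap S=\emptyset$. For each $\beta<\omega_m$ we have $|\dep(\Psi\res F_\beta)|<\aleph_m$, so there is $h(\beta)<\omega_m$ such that $\dep(\Psi\res F_\beta)$ contains no $\xi_\gamma$ with $\gamma\ge h(\beta)$. Take $\alpha\in E$ closed under $h$. Every tuple from $F_\alpha$ lies in some $F_\beta$ with $\beta<\alpha$, so $\dep(\Psi\res F_\alpha)$ is disjoint from $S_\alpha$.

Taking $\alpha$-th slices in $\Phi\equiv_X\Theta+\delta\Psi$ and using \eqref{eq:equiv} and \eqref{eq:slice}, we get
\[
\Lambda_\alpha\equiv_{X_\alpha}\bigl(\Theta[\alpha]+\Psi\res F_\alpha-T_\alpha\bigr)+\delta(-\Psi[\alpha]).
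\]
The sets $\dep(\Theta[\alpha])$, $\dep(\Psi\res F_\alpha)$ and $\dep(T_\alpha)$ are all disjoint from $S_\alpha$. By (D1), so is $\dep(\Theta[\alpha]+\Psi\res F_\alpha-T_\alpha)$. This contradicts the choice of $\Lambda_\alpha$.
\end{proof}

\begin{theorem}\label{thm:combinatorial}
If some ascending dominating set $W$ of type $\omega_n$ has a dependence function, then $\dlim^n\A\ne0$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:base} and~\ref{lem:step}, $U(n)$ holds. Apply it with $F=W$, $b=\emptyset$ and $S=\omega_n$. The resulting $n$-family $\Phi$ on $W$ is coherent, and it is nontrivial because $\dep(0)=\emptyset$.

For each $g\in\baire$ choose $g^+\in W$ with $g\le^*g^+$, taking $g^+=g$ for $g\in W$. Let $a^+$ be the result of applying this map to the entries of $a$. Since $I_a\subseteq^*I_{a^+}$, the map $a\mapsto\Phi(a^+)$ is a coherent $n$-family on $\baire$. It extends $\Phi$, so it is nontrivial, and Fact~\ref{fact:dictionary} applies.
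\end{proof}

\section{Hechler models and random reals}\label{sec:random}

We use two classical facts about forcing.

\begin{fact}[Hechler \cite{Hec}; see also \cite[Section 2]{Bla}]\label{fact:hechler}
For $1\le k\le n<\omega$, there is a ccc extension in which $\bfk=\aleph_k$ and $\dfk=\aleph_n$.
\end{fact}

\begin{fact}[{see \cite{Kun} or \cite[Chapter 3]{BJ}}]\label{fact:random}
Let $r=\langle r_\xi\mid\xi<\kappa\rangle$ be the sequence of random reals added to $V$ by the measure algebra on $(2^\omega)^\kappa$. Then:
\begin{enumerate}
\item the forcing is ccc, and every element of $\baire$ in $V[r]$ is bounded by one in $V$;
\item every real of $V[r]$ lies in $V[r\res C]$ for some countable $C\subseteq\kappa$ in $V$;
\item $r_\xi$ does not belong to $V_\xi:=V[r\res(\kappa\setminus\{\xi\})]$.
\end{enumerate}
\end{fact}

\begin{theorem}\label{thm:random}
Suppose that $n\ge1$, $V\models\dfk=\aleph_n$ and $\kappa\ge\aleph_n$. Then $V[r]\models\dlim^n\A\ne0$.
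\end{theorem}

\begin{proof}
In $V$, let $W$ be given by Lemma~\ref{lem:ascending}. By Fact~\ref{fact:random}(1), $W$ is still an ascending dominating set of type $\omega_n$ in $V[r]$. By Theorem~\ref{thm:combinatorial}, it suffices to check in $V[r]$ that
\[
\dep(u)=\{\xi<\omega_n\mid u\notin V_\xi\}
\]
is a dependence function for $W$. These sets are countable by Fact~\ref{fact:random}(2). Condition (D1) holds because the functions in $V_\xi$ form a group.

Let $b$, $Y$ and $\xi$ be as in (D2). There is a set $Y'\subseteq Y$ that is not in $V_\xi$. Indeed, if $Y\notin V_\xi$, take $Y'=Y$. Otherwise fix a bijection $e\colon\omega\to Y$ in $V_\xi$, take $Y'=\{e(i)\mid r_\xi(i)=1\}$, and use Fact~\ref{fact:random}(3). Let $u$ be the characteristic function of $Y'$. If $v=^*u$ on $I_b$, then $Y'$ differs finitely from $\{x\in I_b\mid v(x)\ne0\}$. As $I_b\in V$, it follows that $v\notin V_\xi$.
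\end{proof}

\begin{proof}[Proof of Main Theorem]
By Fact~\ref{fact:hechler}, we may start from a model $V$ of $\bfk=\aleph_k$ and $\dfk=\aleph_n$. Add $\aleph_n$ random reals. By Theorem~\ref{thm:random}, $\dlim^n\A\ne0$ in $V[r]$.

The values of $\bfk$ and $\dfk$ are preserved by Fact~\ref{fact:random}(1). Indeed, unbounded families and dominating families of $V$ remain so in $V[r]$. Conversely, given such a family in $V[r]$, replace each member by a bound from $V$, and use the ccc to cover the result by a set in $V$ of the same cardinality. This set is unbounded, respectively dominating, in $V$.
\end{proof}

\begin{remark}
As in \cite{Cas}, the conclusion holds in the same model with any nonzero abelian group $G$ in place of $\Z$. Sections~\ref{sec:prelim} and~\ref{sec:dep} apply to $G$ without change. In the proof of Theorem~\ref{thm:random}, fix a homomorphism $\chi\colon G\to\mathbb{Q}/\Z$ and an element $c\in G$ with $\chi(c)\ne0$. Put $\dep(u)=\{\xi<\omega_n\mid\chi\circ u\notin V_\xi\}$. For (D2), let $u$ equal $c$ on $Y'$ and $0$ elsewhere, and recover $Y'$ modulo a finite set as $\{x\in I_b\mid\chi(v(x))\ne0\}$.
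\end{remark}

\begin{remark}
If we choose $\kappa$ with $\kappa^{\aleph_n}=\kappa$ in $V$, then $2^{\aleph_0}=2^{\aleph_n}=\kappa$ in $V[r]$. Since $\wdia(S^{i+1}_i)$ implies $2^{\aleph_i}<2^{\aleph_{i+1}}$, the Main Theorem is then witnessed by a model in which $\wdia(S^{i+1}_i)$ fails for every $i<n$.
\end{remark}

\end{document}
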